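\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\SL}{\mathrm{SL}(3,\mathbb{R})}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the dimension formula for the Rauzy gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

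\begin{document}

\begin{abstract}
By a theorem of Jurga, obtained independently by Jiao, Li, Pan and Xu, the Hausdorff dimension of the Rauzy gasket is its affinity dimension. Both proofs go through Hochman's inverse theorem for entropy and a Ledrappier--Young formula. We give a short, self-contained proof which needs neither. Radial projections are controlled by one application of the Cauchy--Schwarz inequality in frequency space, and the resulting lower bound on the dimension improves itself because the affinity dimension is greater than $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the matrices
\[
A_1=\begin{pmatrix} 1&1&1 \\0&1&0\\ 0&0&1 \end{pmatrix},\qquad
A_2=\begin{pmatrix} 1&0&0 \\1&1&1\\ 0&0&1 \end{pmatrix},\qquad
A_3=\begin{pmatrix} 1&0&0 \\0&1&0\\ 1&1&1 \end{pmatrix}.
\]
Write $\sigma(x)=x_1+x_2+x_3$ for $x\in\R^3$, and let $S$ be the triangle whose vertices are the standard basis vectors $e_1,e_2,e_3$. Each $A_i$ acts on $S$ by the projective map $f_i(x)=A_ix/\sigma(A_ix)$. Exactly one non-empty compact set $R\subset S$ satisfies $R=f_1(R)\cup f_2(R)\cup f_3(R)$, and it is called the \emph{Rauzy gasket}.

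The gasket arises as a set of exceptional parameters for interval exchanges \cite{AR}, for pseudogroups of rotations and in Novikov's problem; its history is described in \cite{AS,DeLeo}. The maps $f_i$ are not conformal and have neutral fixed points, and for a long time only estimates on $\hd R$ were available \cite{AHS,GM,PS}.

The exact value is a critical exponent. Let $\alpha_1(A)\geq\alpha_2(A)\geq\alpha_3(A)$ be the singular values of $A\in\SL$, and for $s\geq 0$ put
\begin{equation}\label{zeta}
\phi^s(A)=\frac{\alpha_2(A)}{\alpha_1(A)}\left(\frac{\alpha_3(A)}{\alpha_1(A)}\right)^{s-1},
\qquad
\zeta(s)=\sum_{n=1}^\infty\ \sum_{i_1,\dots,i_n\in\{1,2,3\}}\phi^s(A_{i_1}\cdots A_{i_n}).
\end{equation}
The \emph{affinity dimension} of the gasket is $s_R=\inf\{s\geq0:\zeta(s)<\infty\}$. It is customary to define $\phi^s$ by other expressions when $s\notin[1,2]$, but this does not alter $s_R$; see \S\ref{s:svf}. Our purpose is to give a new proof of the following theorem of Jurga \cite[Theorem 1.1]{Jurga} and of Jiao, Li, Pan and Xu \cite{JLPX,LPX}.

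\begin{thm}\label{rauzythm}
$\hd R=s_R$.
\end{thm}

The upper bound is a routine covering argument. The lower bound comes from stationary measures, in the following form.

\begin{thm}\label{msrthm}
For each $s<s_R$ there are finitely many compositions $h_1,\dots,h_N$ of the maps $f_1,f_2,f_3$, and a Borel probability measure $\mu$ on $R$, such that $\mu=\frac1N\sum_{k=1}^Nh_k\mu$ and $\hd\mu\geq s$.
\end{thm}

In \cite{Jurga} and \cite{JLPX,LPX} such measures are obtained from a dimension formula for stationary measures of Zariski dense subsemigroups of $\SL$. That formula is proved by the entropy growth method of B\'ar\'any, Hochman and Rapaport \cite{BHR}. It depends on Hochman's inverse theorem \cite{Hochman} and on the Ledrappier--Young formula for Furstenberg measures \cite{RapLY}, and it is then combined with a variational principle in the manner of Morris and Sert \cite{MSert}. In the self-affine setting, Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} have recently replaced entropy growth by a deep restricted projection theorem. We use none of these results. Beyond basic measure theory, we need only Birkhoff's ergodic theorem and the Fourier expression for the energy of a measure.

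The argument runs as follows. Fix $s\in(3/2,s_R)$. A pigeonhole argument provides a finite subsystem, which carries a stationary measure $\mu$ and a second measure $\nu$ that is stationary for the inverse maps. Let $d=\hd\mu$, and let $\kappa$ be the dimension of the radial projection of $\mu$ from a $\nu$-typical point. Magnifying a small ball by an inverse map turns it into a tube, and this gives
\begin{equation}\label{intro1}
d\geq s-\tfrac12(1-\kappa).
\end{equation}
Counting disjoint triangles in a strip shows that $\nu$ has finite $\frac12$-energy, and a short Fourier computation then gives
\begin{equation}\label{intro2}
\kappa\geq\min\{1,2d-2\}.
\end{equation}
Hence $d\geq\min\{s,\,d+s-\frac32\}$. Since $s>\frac32$, this forces $d\geq s$.

The idea that classical projection estimates suffice when the dimension is large comes from work on self-affine sets by B\'ar\'any \cite{Barany}, Falconer and Kempton \cite{FK} and, closest to our argument, Rapaport \cite{RapAff}. Morris and Shmerkin \cite{MShm} combined it with approximation by subsystems, and the threshold $3/2$ already occurs in their paper. For projective maps the projections are radial, and there is a new obstruction: $\mu$ and $\nu$ might concentrate on a common line. It is overcome by the factor $\frac12$ in \eqref{intro1}, which reflects the known fact that $\alpha_2$ is bounded on the Rauzy semigroup. Inequality \eqref{intro2} is a weak version, for measures, of a theorem of Orponen, Shmerkin and Wang \cite[Theorem 1.2]{OSW}. We prove it directly by a variant of the energy method of Orponen \cite{Orponen}; see also Liu \cite{Liu}. Other borrowed ideas are credited where they appear.

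The method is specific to systems of large dimension. It proves Theorem \ref{rauzythm} in full, but it bypasses the results on general Zariski dense semigroups in \cite[Theorems 1.2 and 1.3]{Jurga} and \cite{LPX}, and does not reprove them.

After some preliminaries in \S\ref{prel}, we prove the projection estimate in \S\ref{s:radial}. In \S\ref{s:sub} we show that $s_R>3/2$ and select the subsystem. Theorem \ref{msrthm} is proved in \S\ref{s:msr} and Theorem \ref{rauzythm} in \S\ref{s:final}.

\section{Preliminaries}\label{prel}

We use $|\cdot|$ for the Euclidean norm, $\norm{\cdot}$ for the operator norm and $\B(x,r)$ for a closed ball. The image of a measure $\mu$ under a map $h$ is $h\mu$. The notation $X\lesssim Y$ means $X\leq CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Except in \S\ref{s:radial}, the constant $C$ is absolute.

Let $\I^*$ be the set of finite words in the digits $\I=\{1,2,3\}$. For $\bi=i_1\ldots i_n$ we put $A_\bi=A_{i_1}\cdots A_{i_n}$, and we let $\bar\bi=i_n\ldots i_1$ be the reversed word.

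\subsection{Projective maps and triangles}

We work in the Euclidean plane $P=\{x\in\R^3:\sigma(x)=1\}$, and $S^\circ$ denotes the interior of $S$ in $P$. For $x\in P$ set
\[
f_\bi(x)=\frac{A_\bi x}{\sigma(A_\bi x)},\qquad g_\bi(x)=\frac{A_\bi^{-1}x}{\sigma(A_\bi^{-1}x)}
\]
whenever the denominator is non-zero. Then $f_{\bi\bj}=f_\bi\circ f_\bj$ and $g_{\bi\bj}=g_\bj\circ g_\bi$. The map $f_\bi$ is injective on $S$, with inverse $g_\bi$, and it sends triangles in $S$ to triangles.

The $i$th coordinate of $f_i(x)$ is $1/(2-x_i)$. Thus $f_i(S)\subset\{x\in S:x_i\geq\frac12\}$ and $f_i(S^\circ)\subset\{x\in S^\circ:x_i>\frac12\}$. Looking at the first digit where two words differ, we find that
\begin{equation}\label{disjoint}
f_\bi(S^\circ)\cap f_\bj(S^\circ)=\emptyset\quad\text{if neither of $\bi,\bj$ is a prefix of the other.}
\end{equation}

The triangle with vertices $x,y,z\in P$ has $\area(x,y,z)=\frac{\sqrt3}{2}|\det(x,y,z)|$. As $\det A_\bi=1$,
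\begin{equation}\label{area}
\area\big(f_\bi(x),f_\bi(y),f_\bi(z)\big)=\frac{\area(x,y,z)}{|\sigma(A_\bi x)\,\sigma(A_\bi y)\,\sigma(A_\bi z)|}.
\end{equation}
On $S$ we have $0<\sigma(A_\bi x)\leq\sqrt3\norm{A_\bi}$, so every triangle $\Delta\subset S$ satisfies
\begin{equation}\label{arealb}
\area f_\bi(\Delta)\gtrsim\norm{A_\bi}^{-3}\area\Delta.
\end{equation}

\subsection{Reversal of words}

Put
\[
Q=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix},\qquad E_i=e_ie_i^TQ.
\]
Then $A_i=\mathrm{Id}+E_i$ and $E_i^2=0$, so $A_i^m=\mathrm{Id}+mE_i$ for all $m\in\Z$.

The first assertion below is the familiar conjugacy between the Rauzy matrices and the fully subtractive algorithm, cf.\ \cite{AS}. The second says that $\alpha_2(A_\bi)\leq2$. It is a form of the Pisot property \cite{AD}, and the bound $\alpha_2\leq3$ for the transposed matrices appears in \cite{DeLeo}.

\begin{lem}\label{reversal}
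For every $\bi\in\I^*$ we have $A_\bi^TQ=QA_{\bar\bi}$ and $\norm{A_\bi^{-1}}\leq\norm{A_{\bar\bi}}\leq2\norm{A_\bi}$.
\end{lem}

\begin{proof}
The matrix $QA_i=Q+Qe_ie_i^TQ$ is symmetric, so $A_i^TQ=QA_i$, and the identity follows by induction. The eigenvalues of $Q$ are $2,-1,-1$, whence $\norm{A_{\bar\bi}}\leq2\norm{A_\bi}$. Finally, taking absolute values of the entries of $A_i^{-1}=\mathrm{Id}-E_i$ gives $A_i$. So each entry of $A_\bi^{-1}=A_{i_n}^{-1}\cdots A_{i_1}^{-1}$ is bounded in modulus by the corresponding entry of $A_{\bar\bi}$.
\end{proof}

\subsection{Singular value function and affinity dimension}\label{s:svf}

For $A\in\SL$ we have $\alpha_1(A)=\norm{A}$, $\alpha_3(A)=\norm{A^{-1}}^{-1}$ and $\alpha_1(A)\alpha_2(A)\alpha_3(A)=1$. Therefore
\begin{equation}\label{svf}
\phi^s(A)=\frac{\norm{A^{-1}}^{2-s}}{\norm{A}^{1+s}}.
\end{equation}
This is non-increasing in $s$, so $\zeta(s)$ is infinite for $s<s_R$ and finite for $s>s_R$.

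\begin{lem}\label{atmost2}
$\zeta(2)<\infty$. In particular $s_R\leq2$.
\end{lem}

\begin{proof}
The open triangle $H=\{x\in S:x_1,x_2,x_3<\frac12\}$ lies in $S^\circ$ and misses each $f_i(S)$. Together with \eqref{disjoint}, this shows that the triangles $f_\bi(H)$, $\bi\in\I^*$, are pairwise disjoint. Now sum the inequalities $\phi^2(A_\bi)=\norm{A_\bi}^{-3}\lesssim\area f_\bi(H)$ given by \eqref{arealb}.
\end{proof}

The proof also shows that distinct words give distinct matrices, so \eqref{zeta} may be read as a sum over the semigroup. We will see in Proposition \ref{threehalves} that $\zeta(3/2)=\infty$. Hence $s_R$ is unchanged if $\phi^s$ is replaced by any function which is non-increasing in $s$ and agrees with it on $[1,2]$, such as the piecewise defined function in \cite{Jurga}.

\subsection{Dimension and energy of measures}

The Hausdorff dimension of a Borel probability measure $\mu$ on the plane is
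\[
\hd\mu=\operatorname*{ess\,inf}_{x\sim\mu}\ \liminf_{r\to0}\frac{\log\mu(\B(x,r))}{\log r}.
\]
By the mass distribution principle, $\hd\mu\leq\hd(\supp\mu)\leq2$. If $\omega$ is a compactly supported finite Borel measure on $\R^k$ and $0<t<k$, the $t$-energy of $\omega$ satisfies
\begin{equation}\label{energy}
I_t(\omega):=\iint\frac{d\omega(x)\,d\omega(y)}{|x-y|^t}=c_{k,t}\int_{\R^k}|\widehat\omega(\xi)|^2|\xi|^{t-k}\,d\xi,
\end{equation}
where $\widehat\omega(\xi)=\int e^{-2\pi i\langle x,\xi\rangle}d\omega(x)$ and $c_{k,t}>0$; see \cite[Theorem 3.10]{Mattila}.

\section{A radial projection estimate}\label{s:radial}

This section makes \eqref{intro2} precise. It involves no dynamics. For distinct points $x,p$ of the plane, let $T(x,p,r)$ be the closed $r$-neighbourhood of the line through $x$ and $p$. The following terminology is adapted from \cite{OSW}.

\begin{defn}
Let $\mu,\nu$ be Borel probability measures on the plane with disjoint compact supports, and let $\kappa\geq0$. We say that $\mu$ has \emph{$\kappa$-thin tubes from $\nu$} if
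\[
M_\kappa(x,p):=\sup_{r>0}\,r^{-\kappa}\mu(T(x,p,r))<\infty\quad\text{for $\mu\times\nu$-a.e.\ }(x,p).
\]
\end{defn}

This always holds for $\kappa=0$. In the proof of the next result, $\mu$ is treated as in Falconer's bound on exceptional projections \cite{Falconer}, and $\nu$ as in Kaufman's \cite{Kaufman}.

\begin{prop}\label{radial}
Let $\mu,\nu$ be Borel probability measures on $\R^2$ with disjoint compact supports, and suppose that $I_{1/2}(\nu)<\infty$. If $0\leq\kappa<\min\{1,2\hd\mu-2\}$, then $\mu$ has $\kappa$-thin tubes from $\nu$.
\end{prop}

\begin{proof}
Implied constants in this proof may depend on $\mu$, $\nu$ and the fixed parameters, but not on the scale $r$. After rescaling, $\supp\mu\cup\supp\nu$ has diameter at most $1$. Choose $t,t'$ with
\[
1+\kappa/2<t<t'<\min\{3/2,\hd\mu\}.
\]
As $L\to\infty$, the sets $\{x:\mu(\B(x,\rho))\leq L\rho^{t'}\text{ for all }\rho>0\}$ exhaust $\mu$-almost all of the plane. Let $\omega$ be the restriction of $\mu$ to one of them, so that $I_t(\omega)<\infty$. For $0<r<1$ let
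\[
Z_r=\{(x,p)\in\supp\mu\times\supp\nu:\mu(T(x,p,r))>r^\kappa\}.
\]
We will prove that
\begin{equation}\label{goal}
(\omega\times\nu)(Z_r)^2\lesssim r^{\,t-1-\kappa/2}.
\end{equation}
The exponent is positive, so the Borel--Cantelli lemma along $r=2^{-n}$ then shows that $M_\kappa$ is finite $\omega\times\nu$-almost everywhere, which suffices.

Fix $r$. For $\theta\in\R/2\pi\Z$ write $u_\theta=(\cos\theta,\sin\theta)$, and for $p\in\supp\nu$ consider the set of heavy directions
\[
\Theta_p=\big\{\theta:\mu\{y:|\langle y-p,u_\theta\rangle|\leq2r\}>r^\kappa\big\}.
\]
The supports are a positive distance apart, so for each $y\in\supp\mu$ the set of $\theta$ with $|\langle y-p,u_\theta\rangle|\leq2r$ has length $\lesssim r$. By Fubini's theorem and Markov's inequality, the length of $\Theta_p$ satisfies
\begin{equation}\label{heavy}
|\Theta_p|\lesssim r^{1-\kappa}\quad\text{uniformly in }p.
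\end{equation}

Suppose that $(x,p)\in Z_r$ and $u_{\theta_0}\perp x-p$. Every $\theta$ with $|\theta-\theta_0|\leq r$ then lies in $\Theta_p$ and satisfies $|\langle x-p,u_\theta\rangle|\leq r$. The function $\psi(v)=2(\sin v/v)^2$ is non-negative and is at least $1$ on $[-1,1]$, and $\widehat\psi$ is bounded and supported in $[-1,1]$. Writing $\nu_\theta$ for the restriction of $\nu$ to $\{p:\theta\in\Theta_p\}$, we obtain by Fourier inversion
\begin{align*}
(\omega\times\nu)(Z_r)&\leq\iint\int_{\Theta_p}\frac1r\,\psi\Big(\frac{\langle x-p,u_\theta\rangle}{r}\Big)\,d\theta\,d\omega(x)\,d\nu(p)\\
&=\int_0^{2\pi}\!\!\int_{-1/r}^{1/r}\widehat\psi(r\rho)\,\overline{\widehat\omega(\rho u_\theta)}\,\widehat{\nu_\theta}(\rho u_\theta)\,d\rho\,d\theta.
\end{align*}
By the Cauchy--Schwarz inequality, $(\omega\times\nu)(Z_r)^2\lesssim XY$, where
\[
X=\int_0^{2\pi}\!\!\int_{-1/r}^{1/r}|\widehat\omega(\rho u_\theta)|^2|\rho|^{1/2}\,d\rho\,d\theta,\qquad
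Y=\int_0^{2\pi}\!\!\int_\R|\widehat{\nu_\theta}(\rho u_\theta)|^2|\rho|^{-1/2}\,d\rho\,d\theta.
\]
Since $t<3/2$, polar coordinates and \eqref{energy} give
\[
X=2\int_{|\xi|\leq1/r}|\widehat\omega(\xi)|^2|\xi|^{-1/2}\,d\xi\lesssim r^{\,t-3/2}I_t(\omega).
\]
By \eqref{energy} with $k=1$, the inner integral in $Y$ is a constant multiple of the $\frac12$-energy of the image of $\nu_\theta$ under $p\mapsto\langle p,u_\theta\rangle$. Moreover $\int_\Theta|\cos\theta|^{-1/2}d\theta\lesssim|\Theta|^{1/2}$ for every Borel set $\Theta$, because among sets of a given length the integral is largest for a neighbourhood of the zeros of the cosine. Hence, by $\nu_\theta\leq\nu$ and \eqref{heavy},
\[
Y\lesssim\iint\int_{\Theta_p}\frac{d\theta}{|\langle p-q,u_\theta\rangle|^{1/2}}\,d\nu(p)\,d\nu(q)\lesssim r^{(1-\kappa)/2}I_{1/2}(\nu).
\]
Multiplying the two bounds proves \eqref{goal}.
\end{proof}

\section{Homogeneous subsystems}\label{s:sub}

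In this section we find many words whose matrices have nearly the same singular values, and whose singular values are nearly multiplicative under concatenation. The inverse maps will preserve the disc
\[
D=\{q\in P:|q-e_2|\leq\tfrac14\}.
\]
Comparing first coordinates shows that $D$ is at distance at least $\frac14$ from $f_1(S)$.

\subsection{Good words}

Adding boundedly many digits at each end puts any word into a standard position. This is an explicit instance of an idea of Abels, Margulis and Soifer \cite{AMS}.

\begin{lem}\label{good}
There are a constant $c\in(0,1)$ and an injection $\bi\mapsto\bi'$ of $\I^*$ into itself such that:
\begin{enumerate}[(a)]
\item $\norm{A_{\bi'}}\asymp\norm{A_\bi}$ and $\norm{A_{\bi'}^{-1}}\asymp\norm{A_\bi^{-1}}$;
\item $\bi'$ begins with the digit $1$, and every entry of $A_{\bi'}$ is at least $c\norm{A_{\bi'}}$;
\item $|\sigma(A_{\bi'}^{-1}q)|\geq c\norm{A_{\bi'}^{-1}}$ and $g_{\bi'}(q)\in D$ for all $q\in D$;
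\item if $\bi\neq\bj$ are words in the digits $1,2$, then $\bi'$ is not a prefix of $\bj'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B=A_{123}A_\bi A_{123}$, and let $\lambda=e_l^TQB^{-1}e_k$ be an entry of $QB^{-1}$ of largest modulus, so that $|\lambda|\asymp\norm{B^{-1}}$. Pick digits $k_0\notin\{1,k\}$ and $l_0\notin\{2,l\}$. For an integer $m\geq1$ to be chosen, define
\[
\bi'=1^m\,k_0^m\,k^m\;123\;\bi\;123\;l^m\,l_0^m\,2^m,
\]
where exponents denote repetition. Then
\[
A_{\bi'}^{-1}=(\mathrm{Id}-mE_2)(\mathrm{Id}-mE_{l_0})(\mathrm{Id}-mE_l)\,B^{-1}\,(\mathrm{Id}-mE_k)(\mathrm{Id}-mE_{k_0})(\mathrm{Id}-mE_1).
\]
Since $e_i^TQe_j=1$ for $i\neq j$, the coefficient of $m^6$ is $\lambda e_2e_1^TQ$. The remaining terms have norm $\lesssim m^5|\lambda|$. For $q\in D$ we have $e_1^TQq=1-q_1\in[\frac34,\frac54]$, and so
\[
A_{\bi'}^{-1}q=m^6\lambda(1-q_1)(e_2+v)\quad\text{with }|v|\lesssim1/m.
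\]
We can therefore fix $m$, independently of $\bi$, so that $|\sigma(A_{\bi'}^{-1}q)|\geq|\lambda|$ and $g_{\bi'}(q)\in D$ for all $q\in D$.

Exactly $3m+3$ digits have been added at each end of $\bi$. This gives injectivity, (a) and $|\lambda|\asymp\norm{A_{\bi'}^{-1}}$, and hence (c). Every entry of $A_{123}$ is at least $1$, and $A_i\geq\mathrm{Id}$ entrywise. So every entry of $A_{\bi'}$ is at least the sum of the entries of $A_\bi$, and (b) follows from (a). Finally, if $\bi$ has no digit $3$, then the length of $\bi$ is determined by the position of the first $3$ in $\bi'$ after the initial $3m+3$ digits. This proves (d).
\end{proof}

We call the words $\bi'$ \emph{good}. Iterating (c) shows that if $\bj=\bj_1\ldots\bj_n$ is a concatenation of good words, then
\begin{equation}\label{supermult}
g_\bj(q)\in D\quad\text{and}\quad|\sigma(A_\bj^{-1}q)|\geq\prod_{k=1}^nc\norm{A_{\bj_k}^{-1}}\qquad\text{for all }q\in D.
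\end{equation}

\subsection{A lower bound on the affinity dimension}

The bound $s_R\geq3/2$ was obtained in \cite{JLPX} from a reducible subsemigroup. We need strict inequality, which follows from divergence at $3/2$, much as in the gap criterion for Poincar\'e series of \cite{DOP}. (De Leo \cite{DeLeo} has shown with computer assistance that $1.6853<s_R<1.6854$. We do not use this.)

\begin{prop}\label{threehalves}
$s_R>3/2$.
\end{prop}

\begin{proof}
Let $\bi$ be a word in the digits $1,2$. The last row of $A_\bi$ is $(0,0,1)$, and its upper left $2\times2$ block $U$ is the corresponding product of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Let $u,v$ be the row sums of $U$. As $A_1$ and $A_2$ fix the vector $(1,1,-1)$, the last column of $A_\bi$ is $(u-1,v-1,1)$. Thus $\norm{A_\bi}\lesssim u+v$, while $\norm{A_\bi^{-1}}\geq\norm{U^{-1}}=\norm{U}\gtrsim u+v$. By \eqref{svf} and Lemma \ref{good}(a),
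\[
\phi^{3/2}(A_{\bi'})\gtrsim(u+v)^{-2}.
\]
By the Euclidean algorithm, every pair $(u,v)$ of coprime positive integers occurs. The sum of $(u+v)^{-2}$ over these pairs diverges, since multiplying it by $\sum_{n\geq1}n^{-2}$ gives the divergent sum over all pairs of positive integers.

By Lemma \ref{good}(d) there is therefore a finite set $\mathcal{W}$ of good words, none a prefix of another, with $\sum_{\bj\in\mathcal{W}}c\,\phi^{3/2}(A_\bj)>1$. By continuity this remains true with some $s\in(\frac32,2)$ in place of $\frac32$. By \eqref{svf}, \eqref{supermult} and submultiplicativity of the norm,
\[
\phi^s(A_{\bj_1\ldots\bj_n})\gtrsim\prod_{k=1}^nc\,\phi^s(A_{\bj_k})\qquad\text{for all }\bj_1,\dots,\bj_n\in\mathcal{W}.
\]
These concatenations are all distinct, so $\zeta(s)\gtrsim\sum_{n\geq1}\big(\sum_{\bj\in\mathcal{W}}c\,\phi^s(A_\bj)\big)^n=\infty$.
\end{proof}

\subsection{Choice of subsystem}

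The subsystem is now found by pigeonholing, in the spirit of \cite{MShm}.

\begin{prop}\label{subsystem}
Let $3/2<s<s_R$ and $\Lambda>0$. There exist $a,b>1$ and a finite set $\Gamma$ of good words, none a prefix or a suffix of another, such that $\#\Gamma\geq\Lambda a^{1+s}b^{s-2}$ and
\[
a/6\leq\norm{A_\bj}\leq a,\qquad b/2\leq\norm{A_\bj^{-1}}\leq b\qquad\text{for all }\bj\in\Gamma.
\]
\end{prop}

\begin{proof}
Let $\norm{A}_1$ be the sum of the entries of a non-negative matrix $A$, so that $\norm{A}\leq\norm{A}_1\leq3\norm{A}$. For $a,b\in\{(1+c)^k:k\geq1\}$, let $\Gamma_{a,b}$ be the set of good words $\bj$ with
\[
\frac{a}{1+c}<\norm{A_\bj}_1\leq a,\qquad\frac{b}{1+c}<\norm{A_\bj^{-1}}\leq b.
\]
These sets are finite, they partition the good words, and they satisfy the required bounds on the norms.

Let $\bj$ be good and $i\in\I$. Each of $\norm{A_\bj E_i}_1$ and $\norm{E_iA_\bj}_1$ is a sum of six entries of $A_\bj$, and so is at least $2c\norm{A_\bj}_1$ by Lemma \ref{good}(b). Adding a digit at either end of $\bj$ thus multiplies $\norm{A_\bj}_1$ by at least $1+2c$, and further digits cannot decrease it. Hence no word of $\Gamma_{a,b}$ is a prefix or a suffix of another.

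Suppose that $\#\Gamma_{a,b}<\Lambda a^{1+s}b^{s-2}$ for all $a,b$, and take $t\in(s,s_R)$. Then \eqref{svf} and Lemma \ref{good}(a) give
\[
\zeta(t)\lesssim\sum_{a,b}\#\Gamma_{a,b}\,a^{-1-t}b^{2-t}\leq\Lambda\sum_{a,b}(ab)^{s-t}<\infty,
\]
which contradicts $t<s_R$.
\end{proof}

\section{Proof of Theorem \ref{msrthm}}\label{s:msr}

By Proposition \ref{threehalves} we may assume that $3/2<s<s_R$. Put $\epsilon=c/6$, and let $a,b,\Gamma$ be given by Proposition \ref{subsystem} with $\Lambda=8\epsilon^{-2}$. Write $N=\#\Gamma$ and $\delta=1/(ab)$. By Lemma \ref{reversal} we have $b\leq4a$. Hence
\begin{equation}\label{count}
\frac1N\leq\frac{\epsilon^2}{8}\cdot\frac{b^2}{a}\,\delta^s
\qquad\text{and}\qquad
\frac{b^2}{a}=\Big(\frac ba\Big)^{3/2}\delta^{-1/2}\leq8\,\delta^{-1/2}.
\end{equation}
Let $\Gamma^n$ be the set of concatenations of $n$ words from $\Gamma$. It has $N^n$ elements, none a prefix or a suffix of another. By Lemma \ref{good}(b) and \eqref{supermult}, all $\bj\in\Gamma^n$ and $q\in D$ satisfy
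\begin{equation}\label{sizes}
\norm{A_\bj}\leq a^n,\qquad\norm{A_\bj^{-1}}\leq b^n,\qquad\min_{k,l}(A_\bj)_{kl}\geq(\epsilon a)^n,\qquad|\sigma(A_\bj^{-1}q)|\geq(\epsilon b)^n.
\end{equation}

For $\bj\in\Gamma$, the maps $f_\bj:R\to R$ and $g_\bj:D\to D$ are continuous self-maps of compact sets. The usual averaging argument provides Borel probability measures $\mu$ on $R$ and $\nu$ on $D$ with
\[
\mu=\frac1N\sum_{\bj\in\Gamma}f_\bj\mu,\qquad\nu=\frac1N\sum_{\bj\in\Gamma}g_\bj\nu.
\]
The support $K$ of $\mu$ satisfies $K=\bigcup_{\bj\in\Gamma^n}f_\bj(K)$ for each $n\geq1$. By Lemma \ref{good}(b), $K\subset S^\circ\cap f_1(S)$. In particular the union is disjoint by \eqref{disjoint}, and $K$ is at distance at least $\frac14$ from $D$.

We will show that $\hd\mu\geq s$. First we verify the hypothesis of Proposition \ref{radial}, and then we prove \eqref{intro1}.

\subsection{The energy of \texorpdfstring{$\nu$}{nu}}

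\begin{lem}\label{frostman}
$\nu(\B(p,\delta^n))\lesssim\delta^{(s-1)n}$ for all $p\in D$ and $n\geq1$. Consequently $I_{1/2}(\nu)<\infty$.
\end{lem}

\begin{proof}
We count the words $\bj\in\Gamma^n$ such that $g_\bj(q)\in\B(p,\delta^n)$ for some $q\in D$. For such $\bj$ and $q$, and any $x\in S$, Lemma \ref{reversal} gives
\[
\langle f_{\bar\bj}(x),Qg_\bj(q)\rangle=\frac{\langle Qx,q\rangle}{\sigma(A_{\bar\bj}x)\,\sigma(A_\bj^{-1}q)}.
\]
Since $\sigma\circ Q=2\sigma$ and $Qx$ is non-negative, $\sigma(A_{\bar\bj}x)=\frac12\sigma(A_\bj^TQx)\geq(\epsilon a)^n$. By \eqref{sizes} the displayed quantity therefore has modulus $\lesssim\epsilon^{-2n}\delta^n$. Replacing $g_\bj(q)$ by $p$, we get
\begin{equation}\label{strip}
|\langle y,Qp\rangle|\lesssim\epsilon^{-2n}\delta^n\qquad\text{for all }y\in f_{\bar\bj}(S).
\end{equation}
The affine function $y\mapsto\langle y,Qp\rangle$ on $P$ equals $1-p_1\geq\frac34$ at $e_1$ and $1-p_2\leq\frac14$ at $e_2$. So \eqref{strip} confines all of our triangles $f_{\bar\bj}(S)$ to a single strip, which meets $S$ in a set of area $\lesssim\epsilon^{-2n}\delta^n$.

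These triangles have disjoint interiors by \eqref{disjoint}, as no word of $\Gamma^n$ is a suffix of another. Each has area $\gtrsim a^{-3n}$ by \eqref{arealb} and Lemma \ref{reversal}. Their number is thus $\lesssim(\epsilon^{-2}\delta a^3)^n$. Since $\nu=N^{-n}\sum_{\bj\in\Gamma^n}g_\bj\nu$, it follows from \eqref{count} that
\[
\nu(\B(p,\delta^n))\lesssim\Big(\frac{\delta a^3}{\epsilon^2N}\Big)^n\leq(\delta^{s+1}a^2b^2)^n=\delta^{(s-1)n}.
\]
As $s-1>\frac12$, the integral $\int|p-q|^{-1/2}d\nu(q)$ is bounded uniformly in $p\in D$.
\end{proof}

\subsection{From tubes to balls}

The next lemma takes the place of the Ledrappier--Young formula \cite{RapLY}. Only an inequality is needed, and it can be proved without conditional measures.

\begin{lem}\label{tubestoballs}
Let $0\leq\kappa\leq1$. If $\mu$ has $\kappa$-thin tubes from $\nu$, then $\hd\mu\geq s-\frac12(1-\kappa)$.
\end{lem}

\begin{proof}
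Define $F:K\times D\to K\times D$ by $F(x,p)=(g_\bj(x),g_\bj(p))$, where $\bj\in\Gamma$ is the word with $x\in f_\bj(K)$. The restriction of $\mu$ to $f_\bj(K)$ is $\frac1Nf_\bj\mu$, so
\[
F(\mu\times\nu)=\frac1N\sum_{\bj\in\Gamma}\mu\times g_\bj\nu=\mu\times\nu.
\]
Let $\eta\in(0,1)$ be a lower bound for the coordinates of points of $K$, and put $r_n=\eta\delta^n/2$. We claim that for all $(x,p)\in K\times D$ and $n\geq1$,
\begin{equation}\label{ball}
\mu(\B(x,r_n))\lesssim M_\kappa(F^n(x,p))\,\delta^{(s-(1-\kappa)/2)n}.
\end{equation}

Let $\bj\in\Gamma^n$ be the word with $x\in f_\bj(K)$, and write $(x',p')=F^n(x,p)=(g_\bj(x),g_\bj(p))$. Take $y\in K\cap\B(x,r_n)$. By \eqref{sizes}, the coordinates of $A_\bj^{-1}x=x'/\sigma(A_\bj x')$ are at least $\eta a^{-n}/\sqrt3$, whereas $|A_\bj^{-1}(y-x)|\leq\eta a^{-n}/2$. So $A_\bj^{-1}y$ is a positive vector, that is, $y\in f_\bj(S^\circ)$. By \eqref{disjoint}, $y=f_\bj(y')$ for some $y'\in K$.

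We have $\area(x,y,p)\lesssim\delta^n$ and $\sigma(A_\bj p')=1/\sigma(A_\bj^{-1}p)$. Hence \eqref{area} and \eqref{sizes} give
\[
\area(x',y',p')=\frac{\sigma(A_\bj x')\,\sigma(A_\bj y')}{|\sigma(A_\bj^{-1}p)|}\area(x,y,p)\lesssim\frac{a^{2n}\delta^n}{(\epsilon b)^n}=\Big(\frac{a}{\epsilon b^2}\Big)^n.
\]
As $|x'-p'|\geq\frac14$, this places $y'$ in $T(x',p',C(a/(\epsilon b^2))^n)$ for an absolute constant $C$. The restriction of $\mu$ to $f_\bj(K)$ is $N^{-n}f_\bj\mu$, so
\[
\mu(\B(x,r_n))\lesssim M_\kappa(x',p')\left(\frac1N\Big(\frac{a}{\epsilon b^2}\Big)^\kappa\right)^n.
\]
This proves \eqref{ball}, because by \eqref{count}
\[
\frac1N\Big(\frac{a}{\epsilon b^2}\Big)^\kappa\leq\frac{\delta^s}{8}\Big(\frac{b^2}{a}\Big)^{1-\kappa}\leq\delta^{s-(1-\kappa)/2}.
\]

Now fix $L>0$ and let $G=\{(x,p):M_\kappa(x,p)\leq L\}$. By Birkhoff's theorem, almost every $(x,p)\in G$ returns to $G$ under $F$ with a positive limiting frequency; ergodicity is not required for this. Its return times $n_1<n_2<\cdots$ then satisfy $n_{k+1}/n_k\to1$. For $r_{n_{k+1}}<r\leq r_{n_k}$ we apply \eqref{ball} with $n=n_k$, and obtain
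\[
\liminf_{r\to0}\frac{\log\mu(\B(x,r))}{\log r}\geq s-\tfrac12(1-\kappa).
\]
By hypothesis $(\mu\times\nu)(G)\to1$ as $L\to\infty$, so this holds for $\mu$-almost every $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{msrthm}]
Let $d=\hd\mu\leq2$. Lemma \ref{tubestoballs} with $\kappa=0$ gives $d\geq s-\frac12>1$. By Lemma \ref{frostman} and Proposition \ref{radial}, $\mu$ has $\kappa$-thin tubes from $\nu$ whenever $0\leq\kappa<\min\{1,2d-2\}$. Applying Lemma \ref{tubestoballs} again and letting $\kappa$ increase to this minimum, we find that
\[
d\geq\min\{s,\ d+s-\tfrac32\}.
\]
The second term is strictly greater than $d$. Therefore $d\geq s$.
\end{proof}

\section{Proof of Theorem \ref{rauzythm}}\label{s:final}

\subsection{Proof of lower bound}

For each $s<s_R$, Theorem \ref{msrthm} provides a measure on $R$ of dimension at least $s$. Hence $\hd R\geq s_R$.

\subsection{Proof of upper bound}

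For completeness we include the covering argument, versions of which appear in \cite{JLPX,Jurga,PS}. There is nothing to prove if $s_R=2$. Otherwise fix $s\in(s_R,2)$, noting that $s>1$.

Let $\bi$ be a word whose last two digits differ. We first check that
\begin{equation}\label{columns}
\sigma(A_\bi e_k)\asymp\norm{A_\bi}\qquad\text{for }k=1,2,3.
\end{equation}
Multiplying a matrix on the right by $A_1$ changes its column sums from $(u,v,w)$ to $(u,u+v,u+w)$, and similarly for $A_2$ and $A_3$. By induction, each column sum of any $A_\bj$ is at most the sum of the other two. By symmetry we may suppose that $\bi=\bj12$. If $A_\bj$ has column sums $(u,v,w)$, those of $A_\bi$ are $(2u+v,\,u+v,\,2u+v+w)$. All three lie between $u+v$ and $3(u+v)$, which proves \eqref{columns}.

Let $\ell$ be the length of a longest side of the triangle $f_\bi(S)$, and let $h\leq\ell$ be the corresponding height. By \eqref{area} and \eqref{columns}, $\ell h\lesssim\norm{A_\bi}^{-3}$. Since $P$ is at distance $1/\sqrt3$ from the origin, $|x-y|\leq\sqrt3\,|x\times y|$ for $x,y\in P$. Together with \eqref{columns} and the identity $A_\bi e_k\times A_\bi e_l=(A_\bi^{-1})^T(e_k\times e_l)$, this gives $\ell\lesssim\norm{A_\bi^{-1}}\norm{A_\bi}^{-2}$. The triangle lies in an $\ell\times h$ rectangle, so it is covered by at most $2\ell/h$ squares of side $h$. Its $s$-dimensional Hausdorff content therefore satisfies
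\begin{equation}\label{content}
\mathcal{H}^s_\infty(f_\bi(S))\lesssim\ell h^{s-1}=\ell^{2-s}(\ell h)^{s-1}\lesssim\frac{\norm{A_\bi^{-1}}^{2-s}}{\norm{A_\bi}^{1+s}}=\phi^s(A_\bi).
\end{equation}

For each $x\in R$ there is a sequence of digits $i_1i_2\ldots$ with $x\in f_{i_1\ldots i_n}(S)$ for all $n$. The formula $A_i^n=\mathrm{Id}+nE_i$ shows that $\bigcap_nf_i^n(S)=\{e_i\}$, so eventually constant sequences account for only a countable set $R_0\subset R$. Every other point of $R$ lies in $f_\bi(S)$ for arbitrarily long words $\bi$ whose last two digits differ. By \eqref{content}, for every $m\geq 2$,
\[
\mathcal{H}^s_\infty(R\setminus R_0)\lesssim\sum_{n\geq m}\sum_{\bi\in\I^n}\phi^s(A_\bi).
\]
The right-hand side tends to $0$ as $m\to\infty$, because $\zeta(s)<\infty$. Thus $\hd R\leq s$. Letting $s$ decrease to $s_R$ completes the proof of Theorem \ref{rauzythm}. \qed

\end{document}
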